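\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\artanh}{\mathop{\rm artanh}\nolimits}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\RR}{\mathbb{R}}
\begin{document}
\sloppy
\title{{\bf Quantum Strings across singular plane waves: the exact
crossing criterion for all vacuum profiles and all resolutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract :}\end{center}
The vacuum plane-wave singularities which a free quantum string can cross
are determined exactly, for any profile, polarization and dimension. Let
$\Gamma(U)$ be the integral of the wave profile. If $\Gamma$ is
{\it not square integrable} at the singularity, all transition amplitudes
tend to zero for {\it every} resolution by smooth plane waves, whatever
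its matter content and its internal scales. If $\Gamma$ is
{\it square integrable}, a vacuum resolution with a unitary limit exists.
This holds at all light-cone momenta when the resolution is localized at
the singularity, and above an explicit momentum otherwise. For poles
$|U|^{-\beta}$, the frontier between weak and strong singularities is
therefore $\beta=3/2$, instead of $\beta=2$.

For resolutions of bounded null energy, the outgoing mass can be kept
finite if and only if $\Gamma\in H^{1/2}$, and all limits of the in-out
transformation are found. When a resolution leaves a shell of null energy
at the singularity, the string emerges with probability exactly
$\exp(-\frac{\pi}{2}\alpha'p\int_{\rm shell}R_{UU}\,dU)$. No Born
approximation is used.

\begin{center}{\bf CONTENTS}\end{center}
{\bf 1} - Introduction\\
{\bf 2} - Setting and Results\\
{\bf 3} - The Bogoliubov coefficients\\
{\bf 4} - Arbitrary resolutions. A one-sided bound\\
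{\bf 5} - String Mass and Mode Number. A sum rule\\
{\bf 6} - The singular limit of the in-out transformation\\
{\bf 7} - The crossing criterion. Poles and other profiles\\
{\bf 8} - Clarification\\
{\bf 9} - Conclusions and Classification

\section{Introduction}

Test strings were used as probes of plane-wave singularities by Horowitz
and Steif \cite{hs}, and by de Vega, Sanchez and Ramon Medrano \cite{vs}.
In the synthesis of Sanchez \cite{s}, a pole $|U|^{-\beta}$ in the
profile is weak for $\beta<2$, meaning that the string crosses it and
outgoing states exist, and strong for $\beta\ge2$. The Born approximation
gives there a finite mass for $\beta<1$ and a finite mode number for
$\beta<3/2$.

Later work dealt with particular profiles and particular ways of
continuing them. David \cite{d} treated $\beta<1$ to second order in
perturbation theory. Nishii and Yoshida \cite{ny} showed that the direct
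matching of the modes fails for $1\le\beta<2$; for models of Cauchy
horizons see also ref.~\cite{mtn}. The isotropic $1/U^2$ wave was solved
in ref.~\cite{prt}. The closest result to ours is that of Craps, De Roo
and Evnin \cite{cde}. They showed that resolutions of this wave of the
form $\epsilon^{-2}\Omega(U/\epsilon)$ essentially exclude a finite
outgoing mass, and they left open resolutions containing further scales.

In this paper we give a necessary and sufficient condition for crossing
which covers {\bf all} vacuum profiles and {\bf all} plane-wave
resolutions. The difficulty is the necessity. The mode equation is a
Schr\"odinger equation, and arbitrarily large potentials can be
reflectionless. One must show that no such cancellation, hidden in the
resolution, can protect the string.

The tools come from one-dimensional scattering theory. Section 4 starts
from the completeness relation underlying the Marchenko equation
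\cite{dt}. Section 5 uses the Zakharov--Faddeev trace formula \cite{zf}
in matrix form \cite{lw}, and the idea of measuring Sobolev norms by the
transmission coefficient at imaginary momentum, due to Killip, Vi\c{s}an
and Zhang \cite{kvz} and Koch and Tataru \cite{kt}. Related mapping
properties of the scalar scattering transform are in ref.~\cite{hmp}.
That limits of vacuum waves can contain null dust is also known
\cite{bu}. What we add is the control of the profile by the discrete
string data {\it alone}, with no information on bound states, and the
resulting description of the limits in Fock space.

\section{Setting and Results}

We consider the plane waves
\begin{equation}
dS^2=W_{ij}(U)X^iX^j\,dU^2-dU\,dV+dX^idX^i ,\qquad 1\le i,j\le d=D-2,
\end{equation}
where $W$ is a real symmetric matrix vanishing for $|U|>T$. One has
$R_{UU}=-\tr W$, so vacuum means $\tr W=0$. A nonzero trace can be
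supported by a dilaton depending on $U$, which does not alter the
transverse string equations \cite{hs,prt}. We put
\begin{equation}
\Gamma(U)=\int_{-\infty}^U W(U')\,dU',\qquad
\cE=\max\Big(0,\int R_{UU}\,dU\Big),
\end{equation}
and call $\cE$ the null energy. The constant value of $\Gamma$ for $U>T$
is denoted by $\Gamma_\infty$. For matrices, $|B|^2=\tr B^\dagger B$.

In the light-cone gauge $U=\ell\tau$, $\ell=\alpha'p$, the $n$-th Fourier
mode of the closed string obeys
\begin{equation}\label{mode}
-X''+W(U)X=k^2X,\qquad k=k_n=n/\ell .
\end{equation}
Let $F(U,k)$ be the matrix solution with
\begin{equation}\label{jost}
F=e^{-ikU}\quad(U<-T),\qquad F=A(k)e^{-ikU}+B(k)e^{ikU}\quad(U>T).
\end{equation}
We define
\begin{equation}
N_s=2\sum_{n\ge1}n^{2s}|B(k_n)|^2 .
\end{equation}
In the ingoing ground state, the outgoing mode number and mass are
$\langle N_>\rangle=N_0$ and
$\langle M^2_>\rangle=m_0^2+(2/\alpha')N_{1/2}$.

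When $N_0<\infty$, the Bogoliubov transformation is implemented by a
unitary operator $S$ on the Fock space of the oscillators \cite{be}. We
fix its phase by $\langle0|S|0\rangle>0$. The centre of mass evolves by a
separate unitary factor, which we leave aside.

A {\it singular wave} is a smooth profile $W$ on $U<0$, vanishing for
$U\le-T$, with arbitrary behaviour as $U\to0^-$. A {\it resolution} is
any sequence of smooth symmetric profiles $W_j$, supported in $[-T,T]$,
which converges to $W$ as distributions on $U<0$. The $W_j$ need not be
vacuum, and nothing else is required of them at or behind the
singularity. Until Section 8 we assume
\begin{equation}\label{short}
\pi\alpha'p>2T .
\end{equation}

\begin{theorem}\label{main}
Let $W$ be a singular vacuum wave.

{\rm (i)} If $\int_{-T}^0|\Gamma|^2dU=\infty$, then for every resolution
$\langle N_>\rangle\to\infty$, and $\langle\Phi|S_j|\Psi\rangle\to0$ for
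all Fock states $\Phi,\Psi$.

{\rm (ii)} If $\int_{-T}^0|\Gamma|^2dU<\infty$, there is a vacuum
resolution for which $\langle N_>\rangle$ is bounded and $S_j$ converges
strongly to a unitary operator.

{\rm (iii)} A resolution with $\langle M_>^2\rangle$ and $\cE$ bounded
exists if and only if $\Gamma$ belongs to the Sobolev space
$H^{1/2}(-2T,0)$. It can then be chosen vacuum.

{\rm (iv)} Let a resolution have $\langle N_>\rangle$ and $\cE$ bounded,
and converge locally in $L^1$ on $U\ne0$. Along a subsequence,
$W_j\to W_*$ as distributions on $\RR$, and
\begin{equation}\label{Zmain}
\langle\Phi|S_j|\Psi\rangle\to\sqrt Z\,\langle\Phi|\tilde S|\Psi\rangle,
\qquad Z=\exp\Big(-\frac\pi2\,\alpha'p\,\tr\mu_0\Big).
\end{equation}
Here $\mu_0=\lim\int_{-T}^T(\Gamma_j-\Gamma_*)^2dU\ge0$, and $\tilde S$
is the unitary operator of the profile $W_*-\mu_0\,\delta(U)$.
\end{theorem}

The states below any fixed mass form a finite-dimensional space. Hence
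$Z$ is the total probability, in the singular limit, of finding the
string at some finite mass level. It is the same for all ingoing states.
In case (i) this probability is zero.

By a boost we set $T=1$, so that eq.~(\ref{short}) reads $\pi\ell>2$. We
write $\langle k\rangle=(1+k^2)^{1/2}$,
$\hat w(\xi)=\int e^{-i\xi U}w\,dU$, and $\|\cdot\|$ for the norm of
$L^2(\RR)$. We denote by $\|\Gamma\|_s$ the norm of $H^s(-2,2)$, which is
equivalent to $\|W\|_{H^{s-1}(\RR)}$. Always $0\le s<1$. Unless stated
otherwise, constants $c,C$ depend only on $d,\ell,s$, and $\asymp$ means
equivalence up to such constants.

\section{The Bogoliubov coefficients}

Let $W$ be smooth, and write $F=e^{-ikU}(1+f)$. Then
\begin{equation}\label{volt}
f(U,k)=\int_{-1}^U\frac{e^{2ik(U-y)}-1}{2ik}\,W(y)\,(1+f(y,k))\,dy,
\end{equation}
\begin{equation}\label{AB}
A=1-\frac1{2ik}\int W(1+f)\,dU,\qquad
b(k):=2ikB=\int e^{-2ikU}W(1+f)\,dU .
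\end{equation}
Iteration of eq.~(\ref{volt}) shows that $f$ is entire in $k$. For
$-1\le U\le2$ it is bounded by $C_W\exp[2(U+1)\max(0,-{\rm Im}\,k)]$. One
integration by parts gives, for large $k$ with ${\rm Im}\,k\ge0$,
\begin{equation}\label{asym}
f=-\frac{\Gamma(U)}{2ik}+O(k^{-2}),\qquad
A=1-\frac{\Gamma_\infty}{2ik}+O(k^{-2}),
\end{equation}
and $B=O(k^{-2})$ on the real axis. These remainders depend on $W$. They
will serve only to justify exact identities.

For real $k\neq0$ one has $B(-k)=\overline{B(k)}$ and
$A^\dagger A=1+B^\dagger B$. The function
\begin{equation}\label{L}
L(k)=\log\det(1+B^\dagger B)=\log|\det A|^2
\end{equation}
therefore satisfies $\log(1+|B|^2)\le L\le\min(|B|^2,\,d\log(1+|B|^2))$.

The string sees $B$ only at the points $k_n$. Under condition
(\ref{short}) these values control all the others.

\begin{lemma}\label{samp}
$N_s\asymp\int\langle k\rangle^{2s-2}|b(k)|^2dk$, and
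$|b(k)|\le C\langle k\rangle N_0^{1/2}$ for all real $k$.
\end{lemma}

\begin{proof}
By eq.~(\ref{AB}), $b$ is entire and $|b|\le C_We^{2|{\rm Im}\,k|}$. By
the Paley--Wiener theorem, $b(k)=\hat w(2k)$ for a distribution $w$
supported in $[-1,1]$. This is the only property of $b$ that we use.

Regard $w$ as a distribution on a circle of length $\pi\ell>2$. Its
Fourier coefficients are $b(k_n)/\pi\ell$. Its support lies in a fixed
proper arc, so its Sobolev norms on the circle and on the line are
equivalent:
\[
\sum_{n\in\mathbb Z}\langle n\rangle^{2s-2}|b(k_n)|^2\asymp
\|w\|^2_{H^{s-1}}\asymp\int\langle k\rangle^{2s-2}|b|^2dk .
\]
The terms with $n\ne0$ add up to a quantity $\asymp N_s$. To bound the
term $n=0$, pair $w$ with a fixed smooth function of nonzero mean
supported in the complementary arc. The pairing vanishes, which gives
$b(0)=\sum_{n\ne0}\gamma_nb(k_n)$ with fixed, rapidly decreasing
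$\gamma_n$. Thus $|b(0)|^2\le CN_0$. Finally, pairing $w$ with a smooth
cutoff of $e^{-2ikU}$ gives
$|b(k)|\le C\langle k\rangle\|w\|_{H^{-1}}$.
\end{proof}

We also need {\it rough profiles}, that is, distributions $W=\Gamma'$
supported in $[-1,1]$ with $\|\Gamma\|_0<\infty$. As in ref.~\cite{ss},
we put $Y=X'-\Gamma X$ and read eq.~(\ref{mode}) as
\begin{equation}\label{sys}
X'=\Gamma X+Y,\qquad Y'=-(k^2+\Gamma^2)X-\Gamma Y .
\end{equation}
The coefficients are locally integrable. Hence $F$, $A$, $B$ are well
defined and depend continuously on $\Gamma\in L^2(-2,2)$. By a small
contraction of the support followed by mollification, a rough profile is
a limit of smooth ones, in any norm $\|\Gamma\|_s$ which is finite. This
operation preserves the vacuum condition.

\begin{lemma}\label{bdd}
{\rm (a)} If $\|\Gamma\|_0\le\Lambda$, then $|b(k)|\le C_\Lambda$ for
real $|k|\le1$, and $|B(k)|\le C_\Lambda$ for real $|k|\ge1$. In
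particular
\begin{equation}\label{LB}
c_\Lambda|B|^2\le L\le|B|^2\qquad(|k|\ge1).
\end{equation}
{\rm (b)} If $\|\Gamma_j\|_0\le\Lambda$ and $\Gamma_j$ converges in
$L^1(-2,2)$, then
\[
\lim_{K\to\infty}\limsup_{j\to\infty}\sup_{|k|>K}|B_j(k)|=0 .
\]
\end{lemma}

\begin{proof}
For $|k|\le1$ apply Gronwall's inequality to eq.~(\ref{sys}). For
$|k|\ge1$ take $X=F$ and define
$P_1=\frac12e^{ikU}(X-Y/ik)$, $P_2=\frac12e^{-ikU}(X+Y/ik)$. Then
\[
P_1'=\Gamma e^{2ikU}P_2+\frac{e^{ikU}}{2ik}\Gamma^2X,\qquad
P_2'=\Gamma e^{-2ikU}P_1-\frac{e^{-ikU}}{2ik}\Gamma^2X,
\]
with $P_1(-1)=1$, $P_2(-1)=0$ and $|X|\le|P_1|+|P_2|$. Gronwall's
inequality bounds $P_1$, $P_2$ and $\int_{-1}^1|P_1'|$ by $C_\Lambda$.
Moreover
\[
B=P_2(1)+\frac{e^{-ik}}{2ik}\Gamma_\infty X(1)
=\int_{-1}^1\Gamma e^{-2ikU}P_1\,dU+O_\Lambda(1/k).
\]
This proves (a). For (b), choose a smooth $\chi$ within $\epsilon$ of
$\lim\Gamma_j$ in $L^1$. For large $j$, replacing $\Gamma_j$ by $\chi$ in
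the last integral costs at most $C_\Lambda\epsilon$. The integral with
$\chi$ is $O(1/k)$ uniformly in $j$, by parts.
\end{proof}

\section{Arbitrary resolutions. A one-sided bound}

The next estimate involves no field equation and no energy condition. It
says that the {\it defocusing} part of a wave cannot be hidden from the
string.

\begin{theorem}\label{one}
For every smooth profile supported in $[-1,1]$ there is a real symmetric
matrix function $h$ such that, as quadratic forms,
\begin{equation}\label{onesided}
\Gamma(U)\le h(U)\quad(-2<U<2),\qquad \|h\|_s\le C(1+N_s)^2 .
\end{equation}
\end{theorem}

\begin{proof}
{\it Step 1: reflection matrix.} Let $G(U,k)$ be the solution equal to
$e^{ikU}$ for $U>1$. The Wronskian $X_1^TX_2'-X_1'^TX_2$ of two solutions
is constant. Applying this to $F$, $G$ and their complex conjugates
gives, for real $k\ne0$,
\[
G=\bar FA^T-FB^\dagger,\qquad \bar AA^T=1+BB^\dagger,\qquad
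AB^\dagger=\bar BA^T .
\]
So $R=-B^\dagger(A^T)^{-1}$ is symmetric, $R(-k)=\overline{R(k)}$, and
$R^\dagger R=1-(A^T\bar A)^{-1}$. If $\rho(k)<1$ is the operator norm of
$R$, it follows that
\begin{equation}\label{rho}
\rho^2\le|R|^2\le\min(d,|B|^2),\qquad (1-\rho)^{-1}\le2(1+|B|^2).
\end{equation}

{\it Step 2: the bound states have a sign.} Fix $U$ and consider
$J(k)=G(A^T)^{-1}F^T$, which is meromorphic in $k$. On the real axis
\begin{equation}
J=\bar FF^T+FRF^T .
\end{equation}
This is locally bounded, so $J$ has no real poles, even at $k=0$. For
${\rm Im}\,k>0$, $J/(-2ik)$ is the diagonal value at $U$ of the kernel of
$(H-k^2)^{-1}$, where $H=-\partial_U^2+W$. The poles of $J$ there come
from the finitely many eigenvalues $-\kappa_a^2$ of $H$. Each member
$\psi_a$ of a real orthonormal set of eigenfunctions contributes the
residue $i\psi_a\psi_a^T$ at $k=i\kappa_a$.

As in eq.~(\ref{asym}),
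$e^{-ikU}G=1-(\Gamma_\infty-\Gamma)/2ik+O(k^{-2})$. The terms of order
$1/k$ thus cancel in $J$, and $J=1+O(k^{-2})$. Closing the contour,
\begin{equation}\label{compl}
\int_\RR(J-1)\,dk=-2\pi\sum_a\psi_a(U)\psi_a(U)^T\le0 .
\end{equation}
The same contour and eq.~(\ref{asym}) give
${\rm p.v.}\!\int f\,dk=\pi\Gamma(U)/2$.

Take a real unit vector $v$, and put
\[
\varphi(k)=f(U,k)^Tv,\qquad r(U)=\frac1\pi\int e^{-2ikU}R(k)\,dk .
\]
The matrix $r$ is real and symmetric. We have
$v^TJv=|v+\varphi|^2+e^{-2ikU}(v+\varphi)^TR(v+\varphi)$. Inserting this
in eq.~(\ref{compl}) yields
\begin{equation}\label{quad}
\pi\,v^T(\Gamma+r)v\le
\int\big[\,2\rho|\varphi|-(1-\rho)|\varphi|^2\,\big]\,dk .
\end{equation}

{\it Step 3: low frequencies.} In general $\rho\to1$ as $k\to0$, but
$\varphi$ cannot concentrate there. By the bounds on $f$ and the
Paley--Wiener theorem, $\varphi(k)=\int_0^6e^{ikx}g(x)\,dx$ with
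$g\in L^2$. Hence $|\varphi(k)|^2\le\frac6{2\pi}\|\varphi\|^2\le
\|\varphi\|^2$, and at least half of $\|\varphi\|^2$ comes from
$|k|\ge1/4$.

Let $\eta=1-\sup_{|k|\ge1/4}\rho$. The right side of eq.~(\ref{quad}) is
at most
\[
2\|\rho\|\,\|\varphi\|-\tfrac12\eta\|\varphi\|^2\le2\|\rho\|^2/\eta .
\]
We can therefore take $h=-r+2\|\rho\|^2/(\pi\eta)$. Lemma~\ref{samp} and
eq.~(\ref{rho}) give
\[
1/\eta\le C(1+N_0),\qquad
\int\langle k\rangle^{2s}|R|^2dk\le C(1+N_s).
\]
The bound on $\|h\|_s$ follows by Plancherel's theorem.
\end{proof}

\section{String Mass and Mode Number. A sum rule}

When the null energy is bounded, the estimate becomes two-sided.

\begin{theorem}\label{two}
Let $W$ be a smooth or rough profile. If either $\|\Gamma\|_0\le\Lambda$
or $N_0+\cE\le\Lambda$, then
\begin{equation}\label{equiv}
c_\Lambda\,(1+\|\Gamma\|_s^2)\le1+N_s\le C_\Lambda\,(1+\|\Gamma\|_s^2),
\end{equation}
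infinite values being allowed.
\end{theorem}

For any family of vacuum waves, $\langle N_>\rangle$ is thus bounded
{\bf if and only if} $\Gamma$ is bounded in $L^2$. Likewise
$\langle M^2_>\rangle$ is bounded {\bf if and only if} $\Gamma$ is
bounded in $H^{1/2}$.

\begin{proof}
Constants may depend on $\Lambda$. In Steps 1--3, $W$ is smooth.

{\it Step 1: the sum rule.} The zeros of $\det A$ in the upper half plane
are the points $i\kappa_a$ for which $-\kappa_a^2$ is an eigenvalue of
$H$. We count them with their multiplicity as zeros. Let $\kappa_1$ be
the largest, with $\kappa_1=0$ if there is none.

For $\kappa>\kappa_1$ the real matrix $F(U,i\kappa)$ is invertible for
all $U$. Indeed, if $F(U_0,i\kappa)v=0$, then $Fv$ cut off at $U_0$ is a
trial function of energy $-\kappa^2$, which lies below the spectrum of
$H$. So we can define $Q=F'F^{-1}-\kappa$. This matrix is symmetric, by
the Wronskian identity. It vanishes for $U<-1$, decays exponentially as
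$U\to+\infty$, and satisfies
\begin{equation}\label{ric}
Q'+2\kappa Q+Q^2=W,\qquad \int\tr Q\,dU=\log\det A(i\kappa).
\end{equation}
Integrating the trace of the first equation,
\begin{equation}\label{ray}
\|Q\|^2=\tr\Gamma_\infty-2\kappa\log\det A(i\kappa).
\end{equation}
The function $\det A$ tends to $1$ at infinity in the upper half plane.
It has no real zeros and at most a pole at $k=0$. The Poisson--Jensen
formula gives
\[
\log\det A(i\kappa)=\sum_a\log\frac{\kappa-\kappa_a}{\kappa+\kappa_a}
+\frac\kappa{2\pi}\int\frac{L(k)\,dk}{k^2+\kappa^2}.
\]
Comparison with eq.~(\ref{asym}) as $\kappa\to\infty$ yields the trace
formula of refs.~\cite{zf,lw}:
\begin{equation}\label{zf}
4\sum_a\kappa_a=\frac1\pi\int L\,dk+\int R_{UU}\,dU .
\end{equation}
Substituting the last two formulas in eq.~(\ref{ray}), we get
\begin{equation}\label{sum}
\|Q\|^2=\cL(\kappa)+4\kappa\sum_a
\Big(\artanh\frac{\kappa_a}\kappa-\frac{\kappa_a}\kappa\Big),\qquad
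\cL(\kappa)=\frac1\pi\int\frac{k^2L(k)}{k^2+\kappa^2}\,dk .
\end{equation}
Each bound state contributes at least $\frac43\kappa_a^3/\kappa^2$. If
$\kappa\ge2\kappa_a$, it contributes at most
$\frac{16}9\kappa_a^3/\kappa^2$.

To compare $Q$ with the profile, put
\[
\cD(\kappa)=\|(\partial_U+2\kappa)^{-1}W\|^2
=\frac1{2\pi}\int\frac{|\hat W(\xi)|^2}{\xi^2+4\kappa^2}\,d\xi .
\]
The convolution kernel of $(\partial_U+2\kappa)^{-1}$ has $L^2$ norm
$1/(2\sqrt\kappa)$. Equation (\ref{ric}) and Young's inequality give
\begin{equation}\label{DQ}
\big|\sqrt{\cD(\kappa)}-\|Q\|\big|\le\frac{\|Q\|^2}{2\sqrt\kappa}.
\end{equation}

{\it Step 2: the string controls the bound states.} Suppose
$N_0+\cE\le\Lambda$. By Lemma~\ref{samp}, $\int_{|k|\ge1}L\le C$, and
$L\le d\log(1+C/k^2)$ for $|k|\le1$. So $\int L\le C$, and
eq.~(\ref{zf}) gives $\sum\kappa_a\le C_1$. At $\kappa=1+2C_1$,
eq.~(\ref{sum}) bounds $\|Q\|$, and eq.~(\ref{DQ}) then bounds $\cD$.
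Thus $\|\Gamma\|_0\le C$. From now on we may assume this bound.

{\it Step 3: comparison at large $\kappa$.} We have
$\cD(\kappa)\le C_2^2$ for $\kappa\ge1$. Put $\kappa_*=1+4C_2^2$ and
$q=\|Q\|/\sqrt\kappa$. For $\kappa\ge\kappa_*$ with $\kappa>\kappa_1$,
eq.~(\ref{DQ}) gives $q-q^2/2<1/2$, so that $q\ne1$.

By eq.~(\ref{sum}), $q$ is continuous in $\kappa$ and tends to zero at
infinity. If $\kappa_1>0$, it diverges as $\kappa\downarrow\kappa_1$. We
conclude that $\kappa_1<\kappa_*$ and that $q<1$ for all
$\kappa\ge\kappa_*$. Then $\|Q\|\le2C_2$ by eq.~(\ref{DQ}), and
eq.~(\ref{sum}) at $\kappa_*$ gives $\sum\kappa_a^3\le C$. For
$\kappa\ge\kappa_0=2\kappa_*$, eqs.~(\ref{sum}) and (\ref{DQ}) now imply
\begin{equation}\label{key}
\cL\le(1+C\kappa^{-1/2})\,\cD,\qquad
\cD\le(1+C\kappa^{-1/2})\,\cL+C\kappa^{-2}.
\end{equation}

{\it Step 4: rough profiles.} Let smooth $W_j\to W$ in $H^{-1}$. Then
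$b_j\to b$ pointwise, with the bounds of Lemma~\ref{bdd}. Also
\[
\int_{|k|>\kappa}L_j\,dk\le2\pi\cL_j(\kappa)\le C\cD_j(\kappa),
\]
and the right side tends to zero uniformly in $j$ as $\kappa\to\infty$.
Hence $\cL_j\to\cL$. By eq.~(\ref{LB}), also
$\int\langle k\rangle^{-2}|b_j-b|^2dk\to0$. So $b(k)=\hat w(2k)$ with
$w\in H^{-1}$ supported in $[-1,1]$, and Lemma~\ref{samp} applies to $b$
and to $b_j-b$. In particular $N_0(W_j)\to N_0(W)$. Since also
$\cE_j\to\cE$, Step 2 and eq.~(\ref{key}) extend to $W$.

{\it Step 5: Sobolev norms.} By Lemmas \ref{samp} and \ref{bdd},
\[
1+N_s\asymp1+\int k^2\langle k\rangle^{2s-2}L\,dk .
\]
For $s=0$, eq.~(\ref{equiv}) is now eq.~(\ref{key}) at $\kappa_0$. For
$0<s<1$ we integrate eq.~(\ref{key}) against $\kappa^{2s-1}d\kappa$, as
in ref.~\cite{kvz}, and use
\[
\int_{\kappa_0}^\infty\frac{\kappa^{2s-1}d\kappa}{x^2+\kappa^2}
\asymp\langle x\rangle^{2s-2}.
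\]
The term $\cD$ produces $\|W\|^2_{H^{s-1}}$, the term $\cL$ produces the
integral above, and the term $\kappa^{-2}$ produces a constant.
\end{proof}

\section{The singular limit of the in-out transformation}

We use the standard description of Bogoliubov transformations \cite{be}.
The operator $S$ is the tensor product of operators $S^{(n)}$, each
acting on the left and right movers of frequency $n$, and
\begin{equation}\label{vac}
\langle0|S^{(n)}|0\rangle=|\det A(k_n)|^{-1}=e^{-L(k_n)/2}.
\end{equation}
The generating function of the matrix elements of $S^{(n)}$ in the
occupation number basis is eq.~(\ref{vac}) times the exponential of a
quadratic form. The matrices of this form are continuous in $(A,B)$ and
have operator norm at most one.

\begin{theorem}\label{lim}
Let $W_j$ be any smooth profiles supported in $[-1,1]$.

{\rm (a)} If $N_0(W_j)\to\infty$, then $S_j\to0$ weakly.

{\rm (b)} If $N_0+\cE$ is bounded, then along a subsequence
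$\Gamma_j\to\Gamma_*$ weakly in $L^2(-2,2)$, and
$(\Gamma_j-\Gamma_*)^2dU$ converges weakly to a matrix measure $\mu\ge0$.
Moreover $S_j\to\sqrt Z\,\tilde S$ weakly, where $\tilde S$ is the
unitary operator of the rough profile $\tilde W=\Gamma_*'-\mu$. With
$m=\tr\mu(\RR)$, and constants depending on the bound,
\[
e^{-Cm}\le Z\le e^{-cm}.
\]

{\rm (c)} If in addition $\Gamma_j\to\Gamma_*$ in $L^1(-2,2)$, then
$Z=e^{-\pi\ell m/2}$.
\end{theorem}

\begin{proof}
(a) For occupation number states $\Phi,\Psi$, the description above gives
\[
|\langle\Phi|S|\Psi\rangle|^2\le C_{\Phi\Psi}\prod_{n\ge1}e^{-L(k_n)}
\le\frac{C_{\Phi\Psi}}{1+N_0/2}.
\]
These states span a dense set and $\|S_j\|=1$, which proves (a).

(b), (c) By Theorem~\ref{two}, $\|\Gamma_j\|_0$ is bounded. So $\Gamma_*$
and $\mu$ exist along a subsequence, and $\mu$ is supported in $[-1,1]$.
We pass to further subsequences when needed.

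{\it Step 1: a fixed mode.} Let $(X_j,Y_j)$ solve eq.~(\ref{sys}) with
the initial data (\ref{jost}). Then $X_j$ is bounded in $H^1(-2,2)$, and
$Y_j$ has uniformly bounded variation. Along any subsequence we can
extract limits $X_j\to X$ uniformly and $Y_j\to Y$ in $L^2$. Since
$\Gamma_j^2\to\Gamma_*^2+\mu$ as measures,
\[
X'=\Gamma_*X+Y,\qquad Y'=-k^2X-\Gamma_*X'-\mu X .
\]
Put $\nu(U)=\mu((-\infty,U])$. Then $(X,Y+\nu X)$ solves eq.~(\ref{sys})
with $\tilde\Gamma=\Gamma_*-\nu$. This solution is unique. Hence
$A_j(k)\to\tilde A(k)$ and $B_j(k)\to\tilde B(k)$ for all real $k\ne0$.

{\it Step 2: what escapes to infinite frequency.} For $u_j=L_j$ or
$u_j=|B_j|^2$ define
\[
I[u]=\lim_{K\to\infty}\lim_{j\to\infty}\int_{|k|>K}u_j\,dk,\qquad
\Sigma[u]=\lim_{K\to\infty}\lim_{j\to\infty}\sum_{|k_n|>K}u_j(k_n),
\]
where $n$ runs over $\mathbb Z$. These limits exist along a subsequence.
If $\Phi$ and $\Psi$ contain only modes $n\le n_0$, then
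\[
\langle\Phi|S_j|\Psi\rangle=
\langle\Phi|\textstyle\bigotimes_{n\le n_0}S_j^{(n)}|\Psi\rangle\,
\exp\big(-\frac12\sum_{n>n_0}L_j(k_n)\big).
\]
By Step 1 this tends to $\sqrt Z\langle\Phi|\tilde S|\Psi\rangle$, with
\begin{equation}\label{Zs}
Z=e^{-\Sigma[L]/2}.
\end{equation}
The operator $\tilde S$ exists because $N_0(\tilde W)<\infty$ by
Theorem~\ref{two}.

{\it Step 3: evaluation of $Z$.} We use twice the following remark. Let
$v_j\to0$ weakly in $H^{-1}$, with supports in $[-1,1]$. Cutting off the
primitive of $v_j$ at $U=1$ gives
\[
v_j=g_j'+c_j\delta(U-1),
\]
where $c_j\to0$ and $g_j\to0$ weakly in $L^2(-1,1)$. Then $\hat g_j\to0$
pointwise and boundedly, so the norm of $g_j$ is carried by frequencies
tending to infinity.

First take $v_j=W_j-\Gamma_*'$, for which $\|g_j\|^2\to m$. At fixed
$\kappa$ we obtain $\cD_j(\kappa)\to\cD_*(\kappa)+m$. On the other hand,
Step 1 gives $\cL_j(\kappa)\to\tilde\cL(\kappa)+I[L]/\pi$. Both $\cD_*$
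and $\tilde\cL$ vanish as $\kappa\to\infty$. So eq.~(\ref{key}) implies
\begin{equation}\label{Im}
I[L]=\pi m .
\end{equation}

Next take $v_j=w_j-\tilde w$, where $b_j(k)=\hat w_j(2k)$ as in
Lemma~\ref{samp}. Then
$B_j-\tilde B=\hat g_j(2k)+c_je^{-2ik}/2ik$. Since $\pi\ell>2$,
Parseval's identity gives
\[
\sum_{n\in\mathbb Z}|\hat g_j(2k_n)|^2=\pi\ell\,\|g_j\|^2
=\ell\int|\hat g_j(2k)|^2dk .
\]
Neither $\tilde B$ nor the term with $c_j$ contributes to the double
limits. Therefore
\begin{equation}\label{SI}
\Sigma[\,|B|^2]=\ell\,I[\,|B|^2].
\end{equation}
Equations (\ref{LB}), (\ref{Im}) and (\ref{SI}) give $\Sigma[L]\asymp m$,
which proves (b).

In case (c), Lemma~\ref{bdd}(b) allows us to replace $c_\Lambda$ in
eq.~(\ref{LB}) by any number below one, inside the double limits. Then
$\Sigma[L]=\Sigma[\,|B|^2]=\ell I[\,|B|^2]=\ell I[L]=\pi\ell m$.
\end{proof}

The measure $\mu$ adds the positive term $\tr\mu$ to $R_{UU}$. It is the
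effective null dust of ref.~\cite{bu}. In case (b), the limit is
{\bf unitary if and only if this dust is absent}.

\section{The crossing criterion. Poles and other profiles}

\begin{proof}[Proof of Theorem \ref{main}]
For any resolution, $\Gamma_j\to\Gamma$ as distributions on $U<0$,
because all the profiles vanish for $U<-1$.

(i) Suppose that $N_0$ is bounded along a subsequence. The functions
$h_j$ of Theorem~\ref{one} then have a weak limit point $h\in L^2$, and
\begin{equation}\label{limh}
\Gamma\le h\quad\hbox{almost everywhere on }(-1,0).
\end{equation}
The eigenvalues of $\Gamma$ are thus at most $|h|$. In vacuum they add up
to zero, so they are also at least $-(d-1)|h|$. This gives
$\Gamma\in L^2(-1,0)$, a contradiction. Hence $N_0\to\infty$, and
Theorem~\ref{lim}(a) applies.

(ii) Extend $\Gamma$ by $\Gamma(U)=\Gamma(-U)$. This defines a rough
vacuum profile. Approximate it in $\|\cdot\|_0$ by smooth vacuum
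profiles, as in Section 3. By Theorem~\ref{two}, $N_0$ is bounded. By
Theorem~\ref{lim}(b) with $\mu=0$, every subsequence of $S_j$ has a
further subsequence converging weakly to the same unitary operator. So
$S_j$ converges to it weakly, and by unitarity strongly.

(iii) Even reflection preserves $H^{1/2}$. If
$\Gamma\in H^{1/2}(-2,0)$, the resolution just built therefore has
bounded mass, by Theorem~\ref{two}. Conversely, if $N_{1/2}$ and $\cE$
are bounded, the same theorem bounds $\|\Gamma_j\|_{1/2}$. This bound
passes to the limit on $U<0$.

(iv) Along the subsequence of Theorem~\ref{lim}(b) the constants
$\Gamma_{j,\infty}$ converge. So $\Gamma_j$ converges locally uniformly
on both sides of $U=0$, and $\mu=\mu_0\delta(U)$. Being bounded in $L^2$,
$\Gamma_j$ also converges in $L^1$. Theorem~\ref{lim}(c) gives
eq.~(\ref{Zmain}).
\end{proof}

{\bf Geometric meaning.} Let $X(U)$ be a matrix solution of $X''=WX$,
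invertible near $0^-$, with $\Theta=X'X^{-1}$ symmetric. It describes a
twist-free congruence of light rays with expansion $\tr\Theta$. It also
defines Rosen coordinates, with transverse metric $g=X^TX$. For a vacuum
wave the following are equivalent:

(a) $\Gamma\in L^2(-1,0)$;\\
(b) for some such $X$, $g$ has a nondegenerate limit at $U=0$ and
$g'\in L^2$ near $0^-$;\\
(c) for some such $X$, the expansion stays bounded as $U\to0^-$.

Indeed, under (a) solve eq.~(\ref{sys}) with $k=0$, $X(0)=1$, $Y(0)=0$.
Then $\Theta=\Gamma+YX^{-1}$ is symmetric and $\tr\Gamma=0$, so (b) and
(c) hold. Conversely $g'=2X^T\Theta X$ and $(\tr\Theta)'=-|\Theta|^2$, so
each of (b), (c) gives $\Theta\in L^2$. Then
$\Gamma=\Theta+\int\Theta^2+{\rm const}$ is in $L^2$.

Condition (b) is the regularity in Christodoulou's formulation of strong
cosmic censorship \cite{ch}, here in Rosen coordinates. Condition (c) is
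the failure of Kr\'olak's limiting focusing condition \cite{ck} for these
rays.

{\bf Poles.} Let $W=\alpha|U|^{-\beta}{\bf e}$ near $0^-$, with
$\alpha>0$ and ${\bf e}={\rm diag}(1,-1,0,\dots,0)$. Up to a constant,
$\Gamma$ is proportional to $|U|^{1-\beta}{\bf e}$, or to
$\log(1/|U|)\,{\bf e}$ if $\beta=1$. Thus $\Gamma\in L^2$ exactly for
$\beta<3/2$, and $\Gamma\in H^{1/2}$ for $\beta<1$.

For $\beta\ge1$ the mass diverges for {\it every} resolution, even with
unbounded $\cE$. Otherwise eq.~(\ref{limh}) would hold with
$h\in H^{1/2}$. The average of $h$ over $(-2\epsilon,-\epsilon)$ would
then be $O(\sqrt{\log(1/\epsilon)})$, which is the $H^{-1/2}$ norm of the
averaging kernel. But the average of $\Gamma_{11}$ grows at least like
$\log(1/\epsilon)$.

{\bf Other profiles.} The order of the pole does not decide the outcome
in general.

(1) For $W=|U|^{-3/2}[\log(1/|U|)]^{-\gamma}\,{\bf e}$, crossing is
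possible exactly when $\gamma>1/2$.

(2) Take $\Gamma=|U|^{3\beta}\sin(|U|^{1-4\beta})\,{\bf e}$ near $0^-$,
with any $\beta\ge1$. The curvature oscillates with amplitude of order
$|U|^{-\beta}$. Yet $\Gamma$ is H\"older continuous of order $3/4$, hence
in $H^{1/2}$. The string can cross with finite mass, however large
$\beta$ is.

(3) Take $\Gamma_j=\sqrt j\,\chi(jU)\,{\bf e}$, with $\chi$ smooth and
compactly supported. These vacuum profiles tend to zero as distributions,
but $\mu_0={\bf e}^2\int\chi^2$. Thus $Z=\exp(-\pi\ell\int\chi^2)$, and
every value $0<Z\le1$ occurs.

\section{Clarification}

{\bf The momentum condition.} The constant in eq.~(\ref{short}) is
optimal for Theorem~\ref{two}. At $\pi\ell=2$, the two shocks
$W=\alpha[\delta(U+1)-\delta(U-1)]{\bf e}$ are separated by
$\Delta\tau=\pi$. Between them each mode $n\ne0$ is multiplied by
$(-1)^n$, so the second shock undoes the first. Then $N_0=0$ for
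arbitrarily large $\alpha$.

The condition can be dropped from the crossing criterion for
{\it localized} resolutions. By this we mean that $W_j$ is bounded in
$L^1(|U|>\delta)$ for every $\delta>0$. Given $p>0$, choose
$2\delta<\pi\alpha'p$. In the basis $e^{\mp ikU}$, the transfer matrices
of the regions $U<-\delta$ and $U>\delta$ are $1+O(1/n)$, uniformly in
$j$. So if $N_0$ is bounded, it is also bounded for the profiles cut off
to $|U|<\delta$. These satisfy eq.~(\ref{short}). Theorem~\ref{one} with
$s=0$ applies to them, by the approximation in Step 4 of Section 5. Thus
Theorem~\ref{main}(i) holds for localized resolutions at {\bf all} $p>0$.

So does Theorem~\ref{main}(ii). The frequencies $n/\ell$ are among those
of any integer multiple of $\ell$. The bound on $N_0$ and the vanishing
of $\Sigma[L]$ are therefore inherited from larger momenta.

{\bf Waves with matter.} The proof of Theorem~\ref{main}(i) applies to
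any singular wave for which the positive part of $\Gamma$ is not in
$L^2$. Purely focusing waves are different. The profile
$-2\kappa^2\cosh^{-2}\kappa(U-U_0)$, times the unit matrix, is
reflectionless, so its transfer matrix is diagonal and unitary. Removing
tails of $L^1$ norm $\epsilon$, and rounding the corners finely enough,
changes this matrix by $O(\epsilon/n)$.

Place such pulses on disjoint intervals accumulating at $0^-$. Let their
$\kappa$ grow so fast that the $\epsilon$ are summable and
$\Gamma\notin L^2$. The partial sums form a resolution with
$|B(k_n)|\le C/n$, hence with bounded $N_0$. So the vacuum assumption in
Theorem~\ref{main}(i), and the term $\cE$ in Theorem~\ref{two}, cannot
simply be removed.

{\bf Earlier results.} The Born thresholds $\beta=1$ and $\beta=3/2$ of
refs.~\cite{vs,s} turn out to be exact, and no resolution improves them.
The existence of outgoing states for all $\beta<2$ does {\bf not} hold:
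for $3/2\le\beta<2$ every amplitude vanishes. For $1\le\beta<3/2$, the
failure of direct matching noted in refs.~\cite{d,ny} is not an
obstruction. It is $X'-\Gamma X$, and not $X'$, which is continuous.

For the wave $W=-\lambda/U^2$ of ref.~\cite{cde}, cut off at large $|U|$,
additional scales in the resolution do not help when $\lambda<0$. They do
not help either for any nonzero vacuum $1/U^2$ profile, such as the
Penrose limit of the Schwarzschild singularity \cite{bbop}. For
$\lambda>0$, Theorem~\ref{two} excludes all resolutions of bounded null
energy. We do not settle the case of unbounded null energy.

{\bf Scope.} The necessity in Theorem~\ref{main}(iii) is proved for
bounded $\cE$, and without this restriction for poles. All our results
concern free strings in exact plane waves. Wave fronts of finite
transverse size, string interactions and back reaction are not treated.

\section{Conclusions and Classification}

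Vacuum plane-wave singularities fall into three classes, according to the
regularity of $\Gamma$ on the ingoing side.

{\bf (i)} $\Gamma\in H^{1/2}$: {\bf weak} singularities with {\bf finite
mass}. For a suitable vacuum resolution the crossing is unitary, and both
$\langle N_>\rangle$ and $\langle M_>^2\rangle$ are finite. This class
contains the poles with $\beta<1$, and oscillating profiles of
arbitrarily high order.

{\bf (ii)} $\Gamma\in L^2$, $\Gamma\notin H^{1/2}$: {\bf weak}
singularities with {\bf infinite mean mass}. A unitary crossing with
finite $\langle N_>\rangle$ exists, but $\langle M^2_>\rangle$ diverges
for every resolution of bounded null energy. This class contains the
poles with $1\le\beta<3/2$.

{\bf (iii)} $\Gamma\notin L^2$: {\bf strong} singularities. All
transition amplitudes vanish in the limit, for every resolution, with or
without matter. This class contains all poles with $\beta\ge3/2$.

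In the weak classes, a resolution with bounded mode number and null
energy can still lose probability. It does so exactly when it leaves null
dust behind, and for a shell at the singularity the surviving probability
is given by eq.~(\ref{Zmain}).

\end{document}
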